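\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
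\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\varepsilon}

\title{Linear constituents of irreducible characters restricted to Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $\chi$ be an irreducible character of $G$ of degree divisible by $p$. Giannelli and Navarro conjectured that $\chi_P$ has either no linear constituent or at least $p$ different ones. We prove this for all finite groups when $p\geq5$. For every prime, and without the classification of finite simple groups, we prove it outside the blocks of maximal defect and reduce it to a condition on simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. The \emph{McKay conjecture}, now a theorem \cite{CS}, says that $G$ and $N_G(P)$ have equally many irreducible characters of $p'$-degree. It provides no preferred bijection. Where a \emph{canonical} bijection is known, it usually comes from restriction of characters. This is so for self-normalizing Sylow subgroups at odd primes \cite{NTV}, for the symmetric groups $\fS_{2^k}$ at $p=2$ \cite{G,GKNT}, and in the main step of the construction of Giannelli, Tent and Tiep at $p=3$ \cite{GTT}.

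An irreducible character of $N_G(P)$ has $p'$-degree exactly when it lies over a linear character of $P$. These constructions therefore lead one to study the set
$$\Lambda(\chi)=\{\lambda\in\Irr(P)\mid\lambda(1)=1,\ [\chi_P,\lambda]\neq0\},\qquad\chi\in\Irr(G).$$
If $p\nmid\chi(1)$, it is non-empty. If $p\mid\chi(1)$, the multiplicities of its members add up to a multiple of $p$, but this does not stop restriction from singling out one linear character. Giannelli and Navarro \cite{GN} conjectured that in the latter case $\Lambda(\chi)$ is empty or has at least $p$ elements. They proved this for symmetric groups, for $p$-solvable groups and for groups with abelian Sylow $p$-subgroups. The first two cases have since been refined in \cite{GL,GuL} and \cite{RS}. To our knowledge the conjecture has remained open for every prime.

Our main result settles it for all primes but two.

\begin{thmA}
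Let $p\geq5$ be a prime, $G$ a finite group and $P\in\Syl_p(G)$. Let $\chi\in\Irr(G)$ have degree divisible by $p$. If $\chi_P$ has a linear constituent, then it has at least $p$ different linear constituents.
\end{thmA}

The bound is attained by any character of defect zero when $|P|=p$. The proof uses the classification of finite simple groups. Its starting point is the following result, which is independent of the classification and holds for every prime.

\begin{thmB}
Let $p$ be any prime, $P\in\Syl_p(G)$, $\chi\in\Irr(G)$ and $\lambda\in\Lambda(\chi)$.
\begin{enumerate}[\rm(i)]
\item If $\chi$ does not lie in a $p$-block of maximal defect, then $(\lambda_M)^P$ is contained in $\chi_P$ for some maximal subgroup $M$ of $P$. In particular $|\Lambda(\chi)|\geq p$.
\item If $|\Lambda(\chi)|<p$, then $\chi(1)_p\leq|P'|$.
\end{enumerate}
\end{thmB}

Part (ii) contains the case of abelian $P$. We next reduce the conjecture to simple groups. To pass through tensor induction we need a little more than the conjecture itself, namely the condition (L) of Definition \ref{def:L}.

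\begin{thmC}
Let $p$ be any prime. If every non-abelian simple group involved in $G$ satisfies {\rm(L)} at $p$, then the Giannelli--Navarro conjecture holds for $G$ and $p$.
\end{thmC}

We verify (L) for all simple groups when $p\geq5$. For alternating groups and most classical groups we find a coset of $P'$ on which $\chi$ vanishes. This is the method used in \cite{GN} for symmetric groups, and Theorem B(i) is what makes it available in Lie type. It fails for special linear and unitary groups of $p$-power dimension. There, and for the exceptional groups, we produce linear constituents from regular orbits on the characters of unipotent radicals.

We do not settle the conjecture for $p=2$ or $p=3$. We do, however, obtain it for the general linear and unitary groups studied in \cite{GTT}.

\begin{corD}
The Giannelli--Navarro conjecture holds at $p=3$ for $\GL_n(q)$ and $\GU_n(q)$ whenever $3\nmid q$.
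\end{corD}

\section{Preliminaries}

Our notation for characters follows \cite{I}. Standard facts on simple groups, their multipliers and their automorphisms can be found in \cite{GLS}.

\subsection{Thin characters}
For a character $\xi$ of a $p$-group $P$, let $\Lambda(\xi)$ be its set of linear constituents, and put $\xi^{\ab}=\sum_{\lambda\in\Lambda(\xi)}[\xi,\lambda]\lambda$. Then $\xi^{\ab}(x)$ is the mean value of $\xi$ on $xP'$. We call $\xi$ \emph{thin} if $0<|\Lambda(\xi)|<p$. For a character of $G$, these terms refer to its restriction to a Sylow $p$-subgroup. The conjecture says that thin irreducible characters have $p'$-degree.

\begin{lemma}\label{basic}
Let $\xi$ be a character of a $p$-group $P$.
\begin{enumerate}[\rm(i)]
\item If $\Lambda(\xi)\neq\varnothing$ and $\xi^{\ab}(x)=0$, then the members of $\Lambda(\xi)$ take at least $p$ different values at $x$.
\item If $\xi$ is a sum of characters induced from proper subgroups, then $\xi$ is not thin.
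\item If $P_0\lhd P$ and $P/P_0$ is cyclic, then every $P$-invariant linear constituent of $\xi_{P_0}$ extends to a member of $\Lambda(\xi)$.
\item If $\xi$ is thin, $P$ is not cyclic and $|\xi(y)|\leq c$ for all $1\neq y\in P$, then $\xi(1)\leq(1+\sqrt p)\,|P'|\,c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rational relations among $p$-power roots of unity are spanned by the sums over cosets of the group of $p$-th roots of unity.

(ii) A character induced from a subgroup of a maximal subgroup $M$ is unchanged on multiplication by any member of $\Irr(P/M)$.

(iii) The constituent extends to $P$, so all irreducible characters above it are linear.

(iv) Put $k=|P:P'|\geq p^2$ and $b=\xi^{\ab}(1)$. By the Cauchy--Schwarz inequality,
$$\frac{kb^2}{p-1}\leq k\,[\xi^{\ab},\xi^{\ab}]\leq b^2+(k-1)c^2.$$
As $k\geq(p-1)^2$, this gives $b^2\leq pc^2$. Finally, $\xi(1)\leq|P'|b+(|P'|-1)c$.
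\end{proof}

\subsection{Wreath products and symmetric groups}\label{wreath}
Let $P_n\in\Syl_p(\fS_n)$. For $a\geq1$, the Frattini quotient of $C_{p^a}\wr P_{p^k}$ is $C_p^{k+1}$, with one coordinate for each level of the iterated wreath product. By induction on $k$, an element has the maximal order $p^{a+k}$ if and only if all these coordinates are non-trivial. Its $p^k$-th power then generates the diagonal subgroup $C_{p^a}$ of the base group.

We call an element of a direct product of such groups \emph{generic} if each of its components has maximal order. The generic elements form a union of cosets of the Frattini subgroup. The cycle lengths of a generic element of $P_n$ are given by the $p$-adic expansion of $n$.

\begin{thm}[\cite{GN}]\label{GN}
Every $\chi\in\Irr(\fS_n)$ has a linear constituent on $P_n$. It has at least $p$ different ones if $p\mid\chi(1)$.
\end{thm}

\section{Relative traces and the proof of Theorem B}

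Let $(K,\cO,k)$ be a $p$-modular system containing the $|G|$-th roots of unity. Let $\mathfrak p$ be the maximal ideal of $\cO$, and $\nu$ the valuation with $\nu(p)=1$. Let $L$ be an $\cO G$-lattice affording $\chi$. The use of traces of endomorphisms in part (ii) goes back to Kn\"orr \cite{K}.

\begin{proof}[Proof of Theorem B]
(i) Suppose that there is no such $M$. For $Q\leq P$ put
$$L(Q)=\{u\in L\mid yu=\lambda(y)u\text{ for all }y\in Q\},$$
and for $u\in L(Q)$ put $t_Q(u)=\sum_{y\in[P/Q]}\lambda(y)^{-1}yu$. We claim that
\begin{equation}\label{trace}
t_Q(L(Q))\subseteq\mathfrak pL\qquad\text{whenever }Q<P.
\end{equation}
By transitivity we may assume that $Q$ is maximal. Write $P=Q\langle x\rangle$. The operator $z=\lambda(x)^{-1}x$ on $KL(Q)$ satisfies $z^p=1$, and its eigenvectors afford extensions of $\lambda_Q$ to $P$. Not all $p$ extensions occur in $\chi_P$, so some $p$-th root of unity $\zeta$ is not an eigenvalue of $z$. Hence $\sum_{i=0}^{p-1}\zeta^{-i}z^i=0$, and
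$$t_Q=\sum_{i=0}^{p-1}z^i=\sum_{i=0}^{p-1}(1-\zeta^{-i})z^i.$$
This proves \eqref{trace}.

Let $D<P$ be a defect group of the block of $\chi$. By Higman's criterion, $\mathrm{id}_L$ is a relative trace from $D$ to $G$. By Mackey's formula, it is then a sum of maps $\Tr_Q^P(f)$ with $Q<P$ and $f\in\End_{\cO Q}(L)$. Since $L(P)$ is a non-zero pure sublattice, there is $v\in L(P)\smallsetminus\mathfrak pL$. But $\Tr_Q^P(f)v=t_Q(fv)\in\mathfrak pL$ for each of these maps. This is a contradiction.

(ii) For each $\mu\in\Lambda(\chi)\smallsetminus\{\lambda\}$, choose $x_\mu\in P$ with $\mu(x_\mu)\neq\lambda(x_\mu)$. The element
$$g=\Big(\sum_{y\in P'}y\Big)\prod_\mu\big(x_\mu-\mu(x_\mu)\big)\in\cO P$$
acts on $KL$ as $\gamma$ times the projection onto the $\lambda$-eigenspace, where
$$\nu(\gamma)\leq\nu(|P'|)+\frac{p-2}{p-1}.$$
So $g$ maps $L$ into $L(P)$. Let $f_0$ be an $\cO$-linear endomorphism of $L(P)$ of trace $1$. As $P$ acts on $L(P)$ by scalars, $f_0g$ is an $\cO P$-endomorphism of $L$ of trace $\gamma$. By Schur's lemma, $\Tr_P^G(f_0g)$ is the scalar $|G:P|\gamma/\chi(1)$, which therefore lies in $\cO$. Thus $\nu(\chi(1))<\nu(|P'|)+1$.
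\end{proof}

\section{A reduction to simple groups}

\begin{definition}\label{def:L}
Consider pairs $(G,\chi)$ of the following form. The group $G=SP$ has a normal quasisimple subgroup $S$, and $P\in\Syl_p(G)$. The character $\chi\in\Irr(G)$ is faithful, $\chi_S$ is irreducible, $p\mid\chi(1)$ and $\Lambda(\chi)\neq\varnothing$.

A non-abelian simple group $\bar S$ \emph{satisfies} (L) \emph{at} $p$ if, for each such pair with $S/Z(S)\cong\bar S$, at least one of the following holds.
\begin{enumerate}
\item[(L1)] The members of $\Lambda(\chi)$ have at least $p$ different restrictions to $P\cap S$.
\item[(L2)] $\chi_P$ contains $(\lambda_M)^P$ for some $\lambda\in\Lambda(\chi)$ and some maximal subgroup $M$ of $P$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem C]
The hypothesis passes to subgroups, quotients and central extensions. Choose a counterexample $(G,\chi)$, so that $\chi$ is thin and $p\mid\chi(1)$. We take $\chi$ faithful, with first $\chi(1)$ and then $|G:Z(G)|$ as small as possible.

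\smallskip
\noindent\textbf{Step 1.} \emph{The character $\chi$ is primitive.}

Suppose that $\chi=\psi^G$ with $\psi\in\Irr(H)$ and $H<G$. Some term $((\psi^g)_{H^g\cap P})^P$ in the Mackey decomposition of $\chi_P$ is thin. By Lemma \ref{basic}(ii), $P\leq H^g$. So $\psi^g$ is thin of degree divisible by $p$, contrary to minimality.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $N/Z(G)$ be a minimal normal subgroup of $G/Z(G)$. Then $\chi_N$ is irreducible and $G=NP$.}

By Step 1, $\chi_N=e\theta$ with $\theta\in\Irr(N)$, and $\theta(1)>1$ since $N$ is not central. On a finite central extension of $G$ we can write $\chi=\alpha\beta$, where $\alpha$ and $\beta$ are irreducible of degrees $\theta(1)$ and $e$ \cite[Chapter 11]{I}.

Restrict this product to a Sylow $p$-subgroup. A product of two irreducible characters of a $p$-group, not both linear, is induced from a proper subgroup. By Lemma \ref{basic}(ii), such products contribute no linear constituent to the thin character $\chi$. Hence $\Lambda(\chi)=\Lambda(\alpha)\Lambda(\beta)$, and both $\alpha$ and $\beta$ are thin. One of them has degree divisible by $p$, so $e=1$ by minimality. Now $(NP,\chi_{NP})$ is a counterexample, whence $G=NP$.

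\smallskip
\noindent\textbf{Step 3.} \emph{The final contradiction.}

If $N/Z(G)$ has prime power order, then this order is divisible by $\chi(1)$ and so is a power of $p$. In that case $G=PZ(G)$, and $\chi_P$ is irreducible and non-linear, which is impossible. So $N=Z(G)S_1\cdots S_t$, where the $S_i$ are quasisimple and are permuted transitively by $P$. The module affording $\chi$ is $V=V_1\otimes\cdots\otimes V_t$, where $V_i$ is a faithful irreducible $S_i$-module, and $p\mid\dim V_1$.

The group $P$ permutes the algebras $\End(V_i)$. So it acts on the disjoint union of the projective spaces of the $V_i$, compatibly with tensor products of subspaces. Let $Q=N_P(S_1)$. Take the preimage in $\SL(V_1)$ of the image of $Q$ in $\PGL(V_1)$, and let $Q_1$ be its Sylow $p$-subgroup. Then $Q_1$ is a Sylow $p$-subgroup of the finite linear group $S_1Q_1$, and $Q_1\cap S_1=P\cap S_1$.

A $Q$-stable subspace $U\leq V_1$ has one $P$-translate in each $V_i$. Their tensor product $U^\otimes$ is a $P$-submodule of $V$. If $U$ is a direct sum of lines permuted by $Q$, then $U^\otimes$ is the direct sum of the tensor products of their translates. The group $P$ permutes these product lines. Those that it fixes are the $\ell^\otimes$ for the given lines $\ell$ that are fixed by $Q$.

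Apply this to $U=V_1$, which is a monomial $Q_1$-module. By Lemma \ref{basic}(ii), some product line is fixed by $P$. So $Q_1$ has a linear constituent on $V_1$, and (L1) or (L2) holds for $S_1Q_1$.

If (L1) holds, we have $p$ lines $\ell\leq V_1$, stable under $Q$, on which $P\cap S_1$ acts by different characters. The lines $\ell^\otimes$ afford $p$ different members of $\Lambda(\chi)$.

If (L2) holds, let $U\leq V_1$ afford $(\lambda_M)^{Q_1}$. Then $U$ is a direct sum of $p$ lines permuted transitively by $Q$, and it also contains a $Q$-stable line $\ell$. So $U^\otimes$ is a sum of modules induced from proper subgroups of $P$, and it contains the $P$-stable line $\ell^\otimes$. By Lemma \ref{basic}(ii), $|\Lambda(\chi)|\geq p$ again.
\end{proof}

We now begin the verification of (L). In Sections \ref{sec:alt}--\ref{sec:exc}, unless stated otherwise, $p\geq5$ and \emph{$(G,\chi)$ is a pair as in Definition \ref{def:L} for which both {\rm(L1)} and {\rm(L2)} fail}. We put $P_0=P\cap S$.

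\begin{lemma}\label{setup}
We may assume that $C_G(S)=Z(S)$ is a $p'$-group. Moreover, $\chi_S$ lies in a block of maximal defect, and $P_0$ is not abelian.
\end{lemma}

\begin{proof}
We have $C_G(S)=Z(G)$ by Schur's lemma. The character of $Z(G)_p$ under $\chi$ extends to $P$, because $\Lambda(\chi)\neq\varnothing$. So it extends to a linear character of $G$ \cite[Theorem 6.26]{I}, which is trivial on $S$. Multiplying $\chi$ by its inverse and factoring out the kernel gives the first claim.

Since (L2) fails, Theorem B(i) shows that the block of $\chi$ contains an irreducible character of $p'$-degree. Hence so does the block of the $G$-invariant character $\chi_S$. In a block with abelian defect groups, all irreducible characters have height zero \cite{KM}. As $p\mid\chi(1)$, the group $P_0$ is not abelian.
\end{proof}

\section{Alternating and sporadic groups}\label{sec:alt}

For these groups $G=S$, so $\chi$ is thin. The vanishing property in the next proof is due to Malle, Navarro and Olsson \cite{MNO}, and to Bessenrodt and Olsson \cite{BO} for spin characters. We recall the argument.

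\begin{proposition}\label{alt}
$S/Z(S)$ is not an alternating group.
\end{proposition}

\begin{proof}
Otherwise $S$ is $\fA_n$ or $2.\fA_n$, with $n\geq p^2$. Let $\hat\chi$ be an irreducible character of $\fS_n$ or $2.\fS_n$ above $\chi$, labelled by the partition $\mu$. Suppose that $\chi(y)\neq0$ for a generic $y\in P\cong P_n$.

Then either $\hat\chi(y)\neq0$, or the cycle lengths of $y$ are the diagonal hook lengths of $\mu$ (the parts of $\mu$, in the spin case). In both situations we can remove from $\mu$, in decreasing order of length, hooks (bars) whose lengths are the cycle lengths of $y$. In the first this follows from the Murnaghan--Nakayama (Morris) rule.

Hence, for each $i\geq1$, at least $\lfloor n/p^i\rfloor$ hooks (bars) of $\mu$ have length divisible by $p^i$; see \cite[Sections 3 and 4]{O}. The degree formula now gives $p\nmid\hat\chi(1)$, which is false. So $\chi$ vanishes on all generic elements, and hence on a coset of $P'$. This contradicts Lemma \ref{basic}(i).
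\end{proof}

\begin{proposition}\label{spor}
$S/Z(S)$ is not a sporadic group.
\end{proposition}

\begin{proof}
All data come from \cite{At}. By Lemma \ref{setup}, $|P|\geq p^3$.

Suppose first that $p=5$ and that $S/Z(S)$ is $HN$, $Ly$ or $B$. An element $x\in P$ of order $25$ has $|C_P(x)|=25$, so $xP'$ is a conjugacy class of $P$. Every irreducible character of $S$ of degree divisible by $5$ vanishes at $x$. This contradicts Lemma \ref{basic}(i).

In the other cases we use Lemma \ref{basic}(iv), with $|P'|\leq|P|/p^2$. For $c^2$ we may take any upper bound on the centralizer orders of elements of order $p$ in $S/Z(S)$. The last column below lists the degrees divisible by $p$ that satisfy the resulting bound, covering groups included.
\begin{center}
\begin{tabular}{cllrrl}
\toprule
$p$&$S/Z(S)$&$|P|$&$c^2$&$\chi(1)<$&degrees\\
\midrule
5&$HS$, $McL$&$5^3$&750&444&175\\
5&$Ru$, $Co_3$, $Co_2$, $Th$&$5^3$&3000&887&275\\
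5&$Co_1$&$5^4$&3024000&140700&see below\\
5&$M$&$5^9$&$5|HN|$&$10^{13}$&none\\
7&$He$, $O'N$&$7^3$&1372&946&none\\
7&$Fi_{24}'$&$7^3$&17640&3390&none\\
7&$M$&$7^6$&$7|He|$&$1.5\cdot10^9$&none\\
11&$J_4$&$11^3$&31944&8500&none\\
13&$M$&$13^3$&73008&16200&none\\
\bottomrule
\end{tabular}
\end{center}
The degrees $175$ and $275$ are excluded by Theorem B(ii). For $Co_1$ and $2.Co_1$, the remaining degrees are
$$8855,\ 17250,\ 27300,\ 40480,\ 44275,\ 80730,\ 94875,\ 95680.$$
Each of these characters satisfies $81|\chi(y)|<\chi(1)$ for all $5$-elements $y\neq1$. Since $25(1+\sqrt5)<81$, Lemma \ref{basic}(iv) excludes them too.
\end{proof}

\section{Groups of Lie type}

\subsection{Notation}\label{notation}
By the classification, $S/Z(S)$ is now of Lie type. The Suzuki and Ree groups, the Tits group and the groups with exceptional Schur multiplier have abelian Sylow $p$-subgroups for $p\geq5$, so they do not occur.

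Let $\bG$ be $\GL_n$ in type $A$, and the simple simply connected group of the appropriate type otherwise. Let $F$ be a Frobenius map for an $\mathbb F_q$-structure such that $S$ is a quotient of $[\bG,\bG]^F$. As usual, $\GL_n(-q)$ means $\GU_n(q)$, and similarly for $\SL_n$. Write $q=q_0^{p^b}$ with $b$ maximal. We can take $F=F_0^{p^b}$, where $F_0$ defines an $\mathbb F_{q_0}$-structure of the same twisted type. Let $\sigma$ be the automorphism of $\bG^F$ induced by $F_0$.

The group $\bG^F\rtimes\langle\sigma\rangle$ induces a subgroup of $p'$-index in $\Aut(S/Z(S))$. Fix a Sylow $p$-subgroup $\hat P$ of $\bG^F\rtimes\langle\sigma\rangle$, and put $P_1=\hat P\cap\bG^F$. By Lemma \ref{setup}, $P$ embeds in $\Aut(S/Z(S))$, and after conjugation it lies in the image of $\hat P$. The preimage of $P$ in $\hat P$, together with $[\bG,\bG]^F$, generates a group that maps onto $G$. After inflating $\chi$, which need no longer be faithful, we may therefore assume that
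$$S=[\bG,\bG]^F\leq G\leq\bG^F\rtimes\langle\sigma\rangle,\qquad P=G\cap\hat P,\qquad Z(\bG^F)_p\leq\ker\chi.$$
Both (L1) and (L2) still fail.

\subsection{Defining characteristic}

\begin{proposition}\label{defining}
The prime $p$ does not divide $q$.
\end{proposition}

\begin{proof}
Suppose that $p\mid q$. We take $\hat P=U\langle\sigma\rangle$, where $U=P_0$ is the standard maximal unipotent subgroup. As $p\geq5$, we have $U/U'=\prod_{i\in I}U_i$, where $I$ is the set of $F$-orbits of simple roots. Each $U_i$ is $P$-stable.

For a linear character $\psi$ of $U$ and $J\subseteq I$, let $\psi_J$ agree with $\psi$ on $U_i$ for $i\in J$ and be trivial on the other $U_i$. If $\psi$ is non-trivial on every $U_i$, then $\sum_J(-1)^{|J|}(\psi_J)^S$ is the Alvis--Curtis dual of the Gelfand--Graev character $\psi^S$. Its constituents are semisimple characters, and these have $p'$-degree; see \cite[Chapter 14]{DM} and \cite{DLM}. For such $\psi$ we therefore have
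\begin{equation}\label{GG}
\sum_{J\subseteq I}(-1)^{|J|}[\chi_U,\psi_J]=0.
\end{equation}

Since $\Lambda(\chi)\neq\varnothing$, there is a $P$-invariant linear constituent $\varphi$ of $\chi_U$. Choose it with minimal support $J\subseteq I$. As $P$ is a $p$-group, there is also a $P$-invariant linear character $\eta$ of $U$ with support $I\smallsetminus J$.

For $1\leq j<p$, apply \eqref{GG} to $\psi=\varphi\eta^j$. The term indexed by $J$ is non-zero, so $(\varphi\eta^j)_{J_j}$ is a constituent of $\chi_U$ for some $J_j\neq J$. This constituent is $P$-invariant, so $J_j\not\subseteq J$ by minimality. Comparing components outside $J$ shows that these $p-1$ characters are different from each other and from $\varphi$. By Lemma \ref{basic}(iii), (L1) holds, a contradiction.
\end{proof}

\subsection{Cyclotomic tori}
From now on $p\nmid q$. Let $d$ be the order of $q$ modulo $p$, and put $p^a=\Phi_d(q)_p$, where $\Phi_m$ is the $m$-th cyclotomic polynomial. Recall that $\Phi_{dp^i}(q)_p=p$ for $i\geq1$, and that no other $\Phi_m(q)$ with $m\neq d$ is divisible by $p$.

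For an $F$-stable connected reductive group $\bH$, let $r_m(\bH)$ be the multiplicity of $\Phi_m$ in its order polynomial. We use the Sylow theorems for $\Phi_m$-tori \cite{BM}. The Sylow $\Phi_m$-subtorus of a torus $\bT$ is denoted by $\bT_m$.

\begin{lemma}\label{frattini}
The group $\hat P'$ lies in the Frattini subgroup of $P_1$.
\end{lemma}

\begin{proof}
It suffices to treat one choice of $\hat P$. Note that $q_0\equiv q\pmod p$. A Sylow $p$-subgroup $R$ of $\bG^{F_0}$ normalizes a Sylow $\Phi_d$-torus $\bS$ for $F_0$ \cite[Theorem 5.14]{M}, and $\bS$ is also one for $F$. Put $A=(\bS^F)_p$. Comparing orders, we may take $P_1=AR$ and $\hat P=P_1\langle\sigma\rangle$.

The groups $A$ and $C_A(\sigma)=(\bS^{F_0})_p$ are homocyclic of the same rank $r_d(\bG)$. So $\sigma$ acts trivially on $\Omega_1(A)$, and hence on $A/A^p$. As $\sigma$ centralizes $R$, the lemma follows.
\end{proof}

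Let $\bG^*$ be dual to $\bG$. For a unipotent character $\gamma$ of $\bH^F$, let $r_m(\gamma)$ be the multiplicity of $\Phi_m$ in the order polynomial of $\bH$ divided by the degree polynomial of $\gamma$. We need the following known facts.

\begin{enumerate}
\item[(F1)] For $\psi\in\Irr(\bG^F)$ and semisimple $y\in\bG^F$, the value $\psi(y)$ is a linear combination of the values at $y$ of the functions
$$f_{\bT}=\sum_{\theta\in\Irr(\bT^F)}[\psi,R_{\bT}^{\bG}(\theta)]\,\theta,$$
where $\bT$ runs over the $F$-stable maximal tori containing $y$ \cite[Corollary 7.6]{DL}. Each $f_{\bT}$ is $N_{\bG^F}(\bT)$-invariant.
\item[(F2)] Let $\psi$ be a constituent of $R_{\bT}^{\bG}(\theta)$, let $(\bT^*,s)$ be dual to $(\bT,\theta)$, and put $\bH=C^\circ_{\bG^*}(s)$. Then $\psi(1)$ divides $|\bG^{*F}:\bH^F|\,\gamma(1)$ for some unipotent constituent $\gamma$ of $R_{\bT^*}^{\bH}(1)$. This follows from Lusztig's Jordan decomposition \cite[13.23 and 13.24]{DM}.
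\item[(F3)] Let $\bL$ be the centralizer in $\bH$ of a $\Phi_m$-torus, let $\mu$ be a unipotent character of $\bL^F$, and let $\gamma$ be a constituent of $R_{\bL}^{\bH}(\mu)$. Then $r_m(\gamma)=r_m(\mu)$. Indeed, by \cite{BMM} both characters lie above the same $m$-cuspidal pair $(\bL_0,\mu_0)$, and both numbers equal $r_m(Z^\circ(\bL_0))$.
\end{enumerate}

\subsection{Classical groups}
Let $\bG^F$ be of classical type. Up to and including Proposition \ref{vanish}, $p$ may be any odd prime not dividing $q$.

If $\bG^F=\GL_n(\eps q)$, let $\kappa=(\eps q)^e$. Otherwise let $\kappa=\pm q^e$, with either sign allowed. In both cases $e\geq1$ is minimal subject to $\kappa\equiv1\pmod p$. Then $(\kappa^m-1)_p=p^am_p$.

Up to isogenies of $2$-power degree, which do not affect $p$-elements, $\bG$ and $\bG^*$ are general linear, symplectic or special orthogonal groups. Put $w=r_d(\bG)$, with $p$-adic expansion $w=\sum_kc_kp^k$. By \cite{W}, a Sylow $p$-subgroup of $\bG^F$ is then identified with one of a natural subgroup $\GL_w(\kappa)$, namely
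$$P_1=\prod_k\,(C_{p^a}\wr P_{p^k})^{c_k}.$$
So we may speak of its generic elements, as in Section \ref{wreath}.

\begin{proposition}\label{vanish}
Let $\psi\in\Irr(\bG^F)$. Assume that $\psi$, or a constituent of its restriction to $[\bG,\bG]^F$, lies in a $p$-block of maximal defect. If $\psi(y)\neq0$ for some generic $y\in P_1$, then $p\nmid\psi(1)$.
\end{proposition}

\begin{proof}
Let $s\in\bG^{*F}$ label the Lusztig series of $\psi$.

\smallskip
(a) We claim that $C^\circ_{\bG^*}(s_{p'})^F$ has $p'$-index in $\bG^{*F}$. This index is the same for $\bG$ and for $[\bG,\bG]$, so we may work in the group to which the block belongs. The block contains a character of $p'$-degree. By \cite{BMi}, we may choose its label $s'$ with $s'_{p'}=s_{p'}$. Its degree is divisible by $|\bG^{*F}:C_{\bG^*}(s')^F|_p$, so $C_{\bG^*}(s_{p'})^F$ has $p'$-index. The component group of the centralizer of a semisimple $p'$-element is a $p'$-group, and the claim follows.

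\smallskip
(b) By (F1), there is a maximal torus $\bT\ni y$ with $f_{\bT}(y)\neq0$. In the natural classical group, $\bT^F$ is a product of cyclic groups, one for each signed cycle of the corresponding Weyl group element. Those of order divisible by $p$ have orders $|\kappa^{m_l}-1|$ for $1\leq l\leq t$, where $\sum_lm_l\leq w$.

Each component of $y$ in $C_{p^a}\wr P_{p^k}$ has only eigenvalues of order $p^{a+k}$. Counting eigenvalues, we see that $\sum_lm_l=w$. We also see that the $m_l$ for which the $l$-th coordinate of $y$ has order $p^{a+k}$ add up to $c_kp^k<p^{k+1}$. Each of these $m_l$ is divisible by $p^k$. Hence the $l$-th coordinate of $y$ generates the Sylow $p$-subgroup of the $l$-th factor, and
\begin{equation}\label{weights}
\sum_{l:\,p^i\mid m_l}m_l/p^i=\lfloor w/p^i\rfloor\qquad\text{for all }i\geq0.
\end{equation}

Raising a single coordinate to the power $\kappa^2$ is induced by an element of $N_{\bG^F}(\bT)$; the square is needed only in type $D$. The powers of $\kappa^2$ are dense in $1+p^a\mathbb Z_p$. So $f_{\bT}$ is constant on $yY$, where $Y$ is the group of $p^a$-th powers in $(\bT^F)_p$. Averaging over $yY$, we find $\theta$ trivial on $Y$ with $[\psi,R_{\bT}^{\bG}(\theta)]\neq0$.

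We may assume that $(\bT^*,s)$ is dual to $(\bT,\theta)$. Then $s_p$ has order dividing $p^a$. The group $(\bT^{*F})_p$ has rank $t$ and contains $(\bT_d^{*F})_p\cong C_{p^a}^t$. Therefore $s_p\in\bT_d^*$.

\smallskip
(c) Put $\bH=C^\circ_{\bG^*}(s)$ and $\bM_i=C_{\bG^*}(\bT^*_{dp^i})$. The Levi subgroup $\bM_i$ has rational type
$$\prod_{l:\,p^i\mid m_l}\GL_{m_l/p^i}(\kappa^{p^i})\ \times\ (\text{a classical group}),$$
and $\bT^*$ gives a Coxeter torus in each displayed general linear factor. Let $\bK_i$ be the product of the derived subgroups of these factors. Then $\bK_i\leq\bK_0$. We claim that $\bK_0\leq\bH$.

Let $\bS$ be a Sylow $\Phi_d$-torus of $C^\circ_{\bG^*}(s_{p'})$ containing $\bT^*_d$. By (a), $r_d(\bS)=w$. By (b), $\bS\leq\bH\cap\bM_0$. So $r_d(\bH\cap\bM_0)=w=\sum_lm_l$.

The last factor of $\bM_0$ has $r_d=0$. An $F$-stable connected reductive overgroup of a Coxeter torus in $\GL_m(\kappa)$ has type $\GL_{m/j}(\kappa^j)$ for some $j\mid m$, and for it $r_d=m/j$. So for $\bH\cap\bM_0$ we must have $j=1$ in every factor. This proves the claim.

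\smallskip
(d) Let $\gamma$ be as in (F2), and fix $i\geq0$. By transitivity of Lusztig induction, $\gamma$ is a constituent of $R_{\bL}^{\bH}(\mu)$ for some unipotent character $\mu$ of $\bL^F$, where $\bL=\bH\cap\bM_i$. The torus $\bT^*_{dp^i}$ is central in $\bL$, and $\bK_i$ is normal in $\bL$ by (c). The unipotent degrees of $\GL_m(v)$, as polynomials in $v$, do not vanish at $v=1$. So (F3) and \eqref{weights} give
$$r_{dp^i}(\gamma)=r_{dp^i}(\mu)\geq\sum_{l:\,p^i\mid m_l}m_l/p^i=\lfloor w/p^i\rfloor.$$
It follows that
$$\nu\big(|\bH^F|/\gamma(1)\big)\geq aw+\sum_{i\geq1}\lfloor w/p^i\rfloor=\nu(|\bG^{*F}|).$$
By (F2), $p\nmid\psi(1)$.
\end{proof}

We return to $p\geq5$ and to our pair $(G,\chi)$.

\begin{proposition}\label{classical}
If $S$ is classical, then $\bG^F=\GL_n(\eps q)$, where $n$ is a power of $p$ and $p\mid q-\eps$.
\end{proposition}

\begin{proof}
Suppose not. We first find a generic element $x\in P_1$ that lies in $S$. This is clear unless $\bG^F=\GL_n(\eps q)$ and $p\mid q-\eps$. In that case $P_1$ has at least two wreath product factors. The determinant of an element of maximal order in a factor can be any generator of $C_{p^a}$. As $p$ is odd, we can choose these determinants with product $1$.

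Let $G_1=G\cap\bG^F$, and let $\psi\in\Irr(\bG^F)$ lie above $\chi_{G_1}$. By Lemma \ref{frattini}, every $y\in xP'$ is a generic element of $P_1$ and lies in $G_1$. By Lemma \ref{setup} and Proposition \ref{vanish}, $\psi(y)=0$. Since $y$ is semisimple, $\bG^F=S\,C_{\bG^F}(y)$. So all $\bG^F$-conjugates of $\chi_{G_1}$ agree at $y$, and $\chi(y)=0$.

Thus $\chi^{\ab}(x)=0$ with $x\in P_0$. By Lemma \ref{basic}(i), (L1) holds, a contradiction.
\end{proof}

\section{Linear and unitary groups of $p$-power dimension}

\subsection{Weights}
Let $H=\GL_n(\eps q)$, with $n\geq5$ and $q\geq4$. Fix a basis $e_1,\ldots,e_n$ of the natural module, orthonormal if $\eps=-1$. Let $T=C_{q-\eps}^n$ be the diagonal subgroup and $\fS_n$ the group of permutation matrices. The \emph{weights} of an $H$-module are the characters $(\alpha_1,\ldots,\alpha_n)$ of $T$ that occur in it. A weight is \emph{constant} if all the $\alpha_i$ are equal.

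For $\eps=-1$, the \emph{Weil modules} are the $Z(H)$-eigenspaces of the module with character $g\mapsto(-1)^n(-q)^{\dim\ker(g-1)}$, together with their twists by linear characters. From this formula, each Weil module determines a character $\alpha_0$ of $C_{q+1}$ with the following property. Its weights are the tuples that have the correct restriction to $Z(H)$ and satisfy $\alpha_i\neq\alpha_0$ for all $i$. Each of them occurs once.

We call an irreducible $H$-module \emph{large} if it has dimension greater than $1$ and, when $\eps=-1$, is not a Weil module.

\begin{lemma}\label{GU3}
Let $q\geq4$, and let $\pi\in\Irr(\GU_3(q))$ be neither linear nor a Weil character. Then every character of the diagonal torus with the correct restriction to the centre is a weight of $\pi$.
\end{lemma}

\begin{proof}
Let $s\in\GU_3(q)$ be the semisimple label of $\pi$. Let $E$ be the set of eigenvalues of $s$ in $C_{q+1}$, which we identify with its character group. From the character table \cite{E}, the multiplicity of $(\alpha_1,\alpha_2,\alpha_3)$ is
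$$q-1-|E|+|\{i\mid\alpha_i\in E\}|-\delta.$$
Here $\delta=1$ if $s$ is conjugate to $\mathrm{diag}(\alpha_1,\alpha_2,\alpha_3)$, and $\delta=0$ otherwise. This is positive unless $q=4$, $|E|=3$ and all $\alpha_i$ lie in the complement $\{\beta,\beta'\}$ of $E$. In that case $\alpha_1\alpha_2\alpha_3=\beta^j\beta'^{3-j}$ with $0\leq j\leq3$. This differs from the central character $(\beta\beta')^{-1}$.
\end{proof}

The characters $\pi$ in this lemma are exactly those containing a non-trivial linear character of a maximal unipotent subgroup. By \cite{TZ} (see also \cite{GMST}), the restriction of a large $\GU_n(q)$-module to a natural $\GU_3(q)$ has such a constituent.

\begin{lemma}\label{allweights}
Let $V$ be a large $H$-module.
\begin{enumerate}[\rm(i)]
\item Every character of $T$ with the correct restriction to $Z(H)$ is a weight of $V$.
\item Suppose that $q$ is even, $n\geq7$, $q-\eps$ divides $n$, and $Z(H)$ acts trivially on $V$. Then the weight space of some constant weight has an $\fS_n$-constituent that is not labelled by a hook.
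\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be a non-trivial linear character of $\fA_4$. Hook characters restrict to sums of hook characters of $\fS_4$, and these do not contain $\omega$. So for (ii) it suffices to find $\omega$ in a constant weight space, for a subgroup $\fA_4$ permuting four basis vectors.

\smallskip
(a) Let $\eps=-1$. Let $X$ be the unipotent radical of the stabilizer of an isotropic line in $\langle e_1,e_2\rangle$. Its linear characters $\varphi_u$ are indexed by the vectors $u=(u_3,\ldots,u_n)\in\langle e_3,\ldots,e_n\rangle$. The Levi complement has two orbits on the non-zero $u$, namely the isotropic and the non-isotropic vectors.

Let $H_3=\GU_3(q)$ act on $\langle e_1,e_2,e_3\rangle$. Then $X_3=X\cap H_3$ is a maximal unipotent subgroup of $H_3$, and $X_3'=X'$. The character $\varphi_u$ is non-trivial on $X_3$ if and only if $u_3\neq0$.

Since $V$ is large, some $\varphi_u$ with $u\neq0$ occurs in $V$. As $q\geq4$, we can move $u$ in its orbit so that all its coordinates are non-zero. In case (ii) we can also arrange that the norms of $u_4,\ldots,u_7$ take at least three values.

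Let $M$ be the group of diagonal matrices fixing $e_1,e_2,e_3$. In case (ii), extend $M$ by the group $\fA_4$ on $e_4,\ldots,e_7$. Then $M$ centralizes $H_3$, and the $M$-orbit of $u$ is regular. Hence the eigenspace of $X_3$ for the restriction of $\varphi_u$ contains the regular $M$-module.

So for every linear character of $M$, the corresponding eigenspace is an $H_3$-module with a constituent $\pi$ as in Lemma \ref{GU3}. Since $Z(H_3)\leq Z(H)(M\cap T)$, that lemma gives (i). For (ii), take the character of $M$ that is trivial on $M\cap T$ and equals $\omega$ on $\fA_4$. Then $\pi$ has trivial central character, so it has the trivial weight.

\smallskip
(b) Let $\eps=1$. Write $X_{ij}$ for the root subgroups, and put $X=\prod_{j\geq2}X_{1j}$. The group $H_1=\GL_{n-1}(q)$ on $\langle e_2,\ldots,e_n\rangle$ is transitive on the non-trivial characters of $X$, so all of them occur in $V$. The group $T\cap H_1$ has a regular orbit on them, and $T=Z(H)\times(T\cap H_1)$. This proves (i).

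For (ii), identify the characters of $\prod_{i\leq2<j}X_{ij}$ with $2\times(n-2)$ matrices. Suppose that one of rank $2$ occurs in $V$. Then all those of rank $2$ occur. Take the one with columns $(1,b_j)^t$, where $1,b_5,b_6$ are distinct and the other $b_j$ equal $1$. Let $\fA_4$ permute $e_3,\ldots,e_6$. The stabilizer of this character in $T\fA_4$ is $Z(H)$. So $\omega$ occurs in $V^T$.

Suppose instead that no character of rank $2$ occurs. Let $\varphi$ be a character of $X$ that is non-trivial only on $X_{13}$. Then $X_{24}$ fixes $\varphi$ and must act trivially on the eigenspace $V_\varphi$. The stabilizer of $\varphi$ in $H_1$ is an affine group, in which the normal closure of $X_{24}$ consists of all elements of determinant $1$. So this stabilizer acts on $V_\varphi$ through the determinant.

Consequently $V_{H_1}$ contains a twist by some $\alpha\circ\det$ of the permutation module on $\mathbb F_q^{n-1}\smallsetminus\{0\}$. We have $\alpha^n=1$. So the weight space of $(\alpha,\ldots,\alpha)$ contains the permutation module of $\fA_{n-1}$ on the non-empty subsets of $\{2,\ldots,n\}$. This contains $\omega$.
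\end{proof}

\subsection{Linear constituents}
Now let $n$ be a power of $p\geq5$, and let $p\mid q-\eps$. We take $P_1=T_p\rtimes P_n$.

\begin{lemma}\label{rich}
Let $V$ be an irreducible $H/Z(H)$-module of dimension greater than $1$. If $q-\eps=p$, assume that $V$ is large and $n>5$. Then $V$ contains $p$ linear characters of $P_1$, of order dividing $p$, that have different restrictions to $P_n$.
\end{lemma}

\begin{proof}
For a character $\alpha$ of $C_{q-\eps}$ with $\alpha^p=1$, let $V(\alpha)$ be the eigenspace of $T_p$ for $\alpha\circ\det$. It is an $\fS_n$-module. We need an $\alpha$ for which $V(\alpha)$ has at least $p$ different linear constituents on $P_n$.

Suppose that $C_{q-\eps}$ has a character $\beta\neq1$ of $p'$-order. Then $(\alpha\beta,\alpha\beta^{-1},\alpha,\ldots,\alpha)$ is a weight of $V$ for suitable $\alpha$. For large $V$ this follows from Lemma \ref{allweights}(i). For a Weil module, take $\alpha$ different from the $p$-part of $\alpha_0$. So $V(\alpha)$ has a non-zero submodule induced from a proper Young subgroup. Its character vanishes on $n$-cycles, and hence on a coset of $P_n'$. Now apply Theorem \ref{GN} and Lemma \ref{basic}(i).

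Otherwise $q$ is a power of $2$ and $q-\eps=p^a$. As $p\geq5$, this forces $a=1$. Only hooks label characters of $\fS_n$ of $p'$-degree. So we are done by Lemma \ref{allweights}(ii) and Theorem \ref{GN}.
\end{proof}

\begin{lemma}\label{U54}
Let $H=\GU_5(4)$ and $p=5$. Let $V$ be an irreducible $H/Z(H)$-module, and put $T_0=T\cap\SU_5(4)$.
\begin{enumerate}[\rm(i)]
\item If $V$ is large, then all five constant weights occur in $V$, and so do all five $P_5$-invariant characters of $T_0$.
\item If $V$ is a Weil module, then exactly four constant weights occur, and no non-trivial $P_5$-invariant character of $T_0$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters of $T$ whose restriction to $T_0$ is $P_5$-invariant are the $(\alpha,\alpha\zeta,\ldots,\alpha\zeta^4)$. All of them are trivial on $Z(H)$. The restriction is trivial when $\zeta=1$, and otherwise the five coordinates are distinct. Now use Lemma \ref{allweights}(i) and the description of the Weil modules.
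\end{proof}

\begin{proposition}\label{typeA}
$S$ is not a classical group.
\end{proposition}

\begin{proof}
By Proposition \ref{classical}, we may take $\bG^F=H$ as above. Let $G_1=G\cap H$. Since $Z(H)_{p'}$ is a direct factor of $H$, there is an irreducible $H/Z(H)$-module $V$ lying above $\chi_{G_1}$. We have $H=G_1Z(H)T_p$. So the constituents of $V_{G_1}$ are conjugate under $T_p$.

Suppose that Lemma \ref{rich} applies to $V$. The $p$ characters that it provides are $\hat P$-invariant, by Lemma \ref{frattini}. Their restrictions to $P_1\cap G$ therefore occur in every constituent of $V_{G_1}$, and in particular in $\chi_{G_1}$. They differ on $P_n\leq P_0$. Since $P/(P_1\cap G)$ is cyclic, Lemma \ref{basic}(iii) gives (L1).

If $q+1=p$ and $V$ is a Weil module, then exactly $p-1$ of its weights are fixed by $P_n$. So $p\nmid\dim V$, contrary to $p\mid\chi(1)$.

It remains to treat a large module for $H=\GU_5(4)$. Here $G=S$ or $G=H$. If $G=S$, then (L1) holds by Lemmas \ref{U54}(i) and \ref{basic}(iii). Let $G=H$. Each of the five constant weight spaces is a non-zero $\fS_5$-module. So it contains the trivial character of $P_5$, or all four non-trivial ones, or both. If both kinds occur among these spaces, then (L1) holds. Otherwise one character of $P_5$ occurs in all five spaces, and (L2) holds with $M=P_0$.
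\end{proof}

\section{Exceptional groups}\label{sec:exc}

We are left with $S=\bG^F$ of exceptional type. As $P_0$ is not abelian, $\Phi_{dp}$ divides the order polynomial of $\bG$. The possibilities are:
\begin{itemize}
\item $p=5$, with $S=E_6(q)$ and $d=1$, or $S={}^2E_6(q)$ and $d=2$;
\item $p\in\{5,7\}$, with $S=E_7(q)$ or $E_8(q)$ and $d\in\{1,2\}$;
\item $p=5$, with $S=E_8(q)$ and $d=4$.
\end{itemize}
Let $V$ afford $\chi$.

\begin{proposition}\label{d12}
We have $d\notin\{1,2\}$.
\end{proposition}

\begin{proof}
Suppose that $q\equiv\eps\pmod p$ with $\eps=\pm1$. Let $\bT$ be a maximal torus on which $F_0$ acts as $t\mapsto t^{\eps q_0}$, and put $A=(\bT^F)_p$. All subsystem subgroups relative to $\bT$ are $F_0$-stable. Let $\bK$ be one of type $A_{n-1}$, where $n=6,8,9$ in types $E_6,E_7,E_8$ respectively. It gives a homomorphism $\SL_n(\eps q)\to S$ with central kernel. Note that $p\nmid n$.

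Let $R$ be generated by a $p$-cycle in $\SL_n(\eps q_0)$. For $E_8$ and $p=5$, let $R$ instead be generated by two $5$-cycles, one in each factor of a subsystem subgroup of type $A_4A_4$. We may take $\hat P=A\rtimes(R\times\langle\sigma\rangle)$. Then every irreducible character of $P$ above a $P$-invariant character of $A$ is linear. So (L1) will follow once we find $p$ different $P$-invariant constituents of $\chi_A$.

\smallskip
(a) We claim that some $\SL_n(\eps q)$-constituent $U$ of $V$ lies under a large $\GL_n(\eps q)$-module. This is clear if $\eps=1$.

Let $\eps=-1$, and let $X$ be as in part (a) of the proof of Lemma \ref{allweights}. Then $Y=X'$ is a long root subgroup of $S$. If the claim fails, then $V^Y=V^X$. The normalizer $N_S(Y)$ is a maximal parabolic subgroup. Its unipotent radical $\hat X$ contains $X$, and $\hat X/Y$ is a chief factor of $N_S(Y)$ \cite[Section 4]{CKS}. Therefore $\hat X$ acts trivially on $V^Y$.

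Using a subgroup of type $A_2$ generated by long root subgroups, we find a group $\mathbb F_q^2\leq\hat X$ whose $q+1$ lines are all conjugate to $Y$. Every linear character of this group is trivial on some line, so $V^Y\neq0$. If $Y_1\neq Y$ is one of the lines, then $V^Y\subseteq V^{Y_1}$, and equality holds by dimensions. Thus $V^Y$ is stable under $\langle N_S(Y),N_S(Y_1)\rangle=S$. Hence $Y$ acts trivially on $V$, which is absurd.

\smallskip
(b) We have $A=A_1\times A_2$, where $A_1=A\cap\bK$ and $A_2=C_A(\bK)$. The $\GL_n(\eps q)$-conjugates of $U$ are conjugate under diagonal matrices, so they agree on $A_1$. As $p\nmid n$, Lemma \ref{allweights}(i) shows that every character of $A_1$ occurs in $U$. At least $p$ of these are invariant under the $p$-group $P$. In types $E_7$ and $E_8$ we have $A_2=1$, and we are done.

In type $E_6$, the group $A_2$ is a Sylow $p$-subgroup of an $\SL_2(q)$ centralizing $\bK$. So $V$ contains $U\otimes U'$ for some irreducible $\SL_2(q)$-module $U'$. From the character table, either $U'$ is trivial or it omits at most two characters of $A_2$. So it contains a character of order dividing $p$. This character is $P$-invariant, and (L1) follows again.
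\end{proof}

\begin{proposition}\label{d4}
We have $d\neq4$.
\end{proposition}

\begin{proof}
Otherwise $p=5$ and $S=E_8(q)$. By \cite[Table 5.1]{LSS}, $S$ has subgroups $H_1\cong\PGU_5(q^2)$ and $H_2\cong\SU_5(q^2)$. Comparing orders, we may assume that both contain $P_0$. Let $U$ be a constituent of $V_{H_1}$ of dimension greater than $1$.

If $q>2$, Lemma \ref{rich} gives five linear constituents of $U_{P_0}$ of order dividing $5$. They are $P$-invariant by Lemma \ref{frattini}. So (L1) holds by Lemma \ref{basic}(iii).

Let $q=2$. Then $G=S$ and $\chi$ is thin. The group $P$ has a unique abelian maximal subgroup $A$, which is the diagonal torus of both $H_1$ and $H_2$. By Lemma \ref{U54}(i), $U$ is not large. So $U$ is a Weil module, and by Lemma \ref{U54}(ii) some $\lambda\in\Lambda(\chi)$ is non-trivial on $A$.

Let $U'$ be a constituent of $V_{H_2}$ containing $\lambda$. It is trivial on $Z(H_2)\leq P'$. By Lemma \ref{U54}(ii), it lies under a large module. Then $U'$ has five different linear constituents on $P$, by Lemma \ref{U54}(i). This is a contradiction.
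\end{proof}

\section{Proofs of Theorem A and Corollary D}

Let $p\geq5$. By the classification of finite simple groups and Propositions \ref{alt}, \ref{spor}, \ref{defining}, \ref{typeA}, \ref{d12} and \ref{d4}, there is no pair as in Definition \ref{def:L} for which both (L1) and (L2) fail. So every non-abelian simple group satisfies (L) at $p$, and Theorem A follows from Theorem C.

Finally, let $p=3$, and let $G=\GL_n(\eps q)$ with $3\nmid q$. Suppose that $\chi\in\Irr(G)$ is thin. By Theorem B(i), $\chi$ lies in a block of maximal defect. The generic elements of $P$ form a union of cosets of $P'$, so by Lemma \ref{basic}(i) $\chi$ is non-zero on one of them. Proposition \ref{vanish} gives $3\nmid\chi(1)$. This proves Corollary D.

\end{document}
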